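\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dn}{\partial_{\boldsymbol{n}}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of local well-posedness\\
for Fr\'emond's model of complete damage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Akagi and Schimperna proved that Fr\'emond's system for irreversible damage
 in a three-dimensional elastic body is locally well posed in a class of
 strong solutions. We give a short and self-contained proof of their theorem,
 based on an ordinary differential equation in $H^2$ and on two estimates.
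 The proof also yields uniqueness and continuous dependence for loads in
 $L^3$, an endpoint at which their theorem gives existence only.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K55, 35K86, 35Q74, 74R05.

\section{Introduction}

In Fr\'emond's theory of damage \cite{Fre,FN}, the state of an elastic body
is described by a displacement $u$ and by the local fraction $z$ of unbroken
bonds. Thus $z=1$ in sound material, and $z=0$ where damage is complete. Let
the body fill a smooth bounded domain $\Omega\subset\RR^3$ with boundary
$\Gamma$, and let $T>0$. For a scalar displacement in equilibrium with a load
$g$, the equations are
\begin{alignat}{2}
 \label{eq:u} & -\dive(z\nabla u)=g &\qquad&\text{in }(0,T)\times\Omega,\\
 \label{eq:z} & \alpha(z_t)+z_t-\Delta z+\psi'(z)\ni-\tfrac12|\nabla u|^2
      &&\text{in }(0,T)\times\Omega,\\
 \label{bc} & u=\dn z=0 &&\text{on }(0,T)\times\Gamma,\\
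 \label{ic} & z(0)=z_0 &&\text{in }\Omega.
\end{alignat}
Here $\psi$ is a given potential and $\alpha$ is the subdifferential of the
indicator function of $(-\infty,0]$, which forbids healing. For real numbers
$v$ and $\xi$, this means that
\begin{equation}\label{alpha}
 \xi\in\alpha(v)\quad\Longleftrightarrow\quad
 v\le0\le\xi,\ \ \xi v=0\quad\Longleftrightarrow\quad
 v=\min\{\xi+v,0\}.
\end{equation}

Equation \eqref{eq:u} loses ellipticity when $z$ vanishes, so one looks for
solutions on a short interval on which $z$ stays positive. The energy
controls $z$ in $H^1(\Omega)$. This is enough in one space dimension
\cite{FKS}, but in three dimensions it gives no pointwise information.
Higher estimates are hampered by the nonsmooth graph $\alpha$ and by the
quadratic term in \eqref{eq:z}. Accordingly, much of the literature deals
with models containing additional viscous or higher order terms; see, e.g.,
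\cite{BS,BSS,KRZ,LRR}.

For \eqref{eq:u}--\eqref{ic} itself, local well-posedness is due to Akagi and
Schimperna \cite{AS}, whose proof is the only one we know of. They truncate
the coefficient in \eqref{eq:u}, add a biharmonic term to that equation, and
apply Schauder's theorem. Inside the fixed point argument, $\alpha$ is
temporarily replaced by its Yosida approximation. The truncation is then
removed by means of the energy estimate and of a nonlinear differential
inequality for the $H^2$-norm of $1-z$.

In this note we use a single approximation: {\sl both}\/ occurrences of $z_t$
in \eqref{eq:z} are replaced by $z_t-\lambda\Delta z_t$. By \eqref{alpha}, the
result is
\[
 z_t=(I-\lambda\Delta)^{-1}
     \min\big\{\Delta z-\psi'(z)-\tfrac12|\nabla u|^2,\,0\big\}.
\]
Once $u$ is expressed in terms of $z$, this is an ordinary differential
equation with Lipschitz right-hand side on a ball of $H^2$-functions. A first
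estimate keeps its solution in the ball for a time independent of $\lambda$.
A second one compares two solutions, and gives at once convergence as
$\lambda\searrow0$, uniqueness, and continuous dependence. We need no
truncation, energy identity, Schauder or Aubin--Lions theorem, and no
existence theory for parabolic equations or inclusions.

Several ingredients come from earlier work. From \cite{AS} we keep the
$H^2$-norm of $1-z$ as the quantity to be controlled, the test function
$-\Delta z_t$, the interpolation argument for \eqref{eq:u}, and the use of the
difference of velocities to prove uniqueness. The reformulation \eqref{alpha}
is familiar for unidirectional diffusion \cite{AK}, and sign conditions
between the two operators of a doubly nonlinear equation go back to
\cite{Arai,Ba}. The elimination of $u$, with Lipschitz estimates in terms of
$z$, is used in \cite{KRZ}. The closest approximation scheme is the penalized
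two-field model of partial damage studied by Meyer and Susu \cite{MS}, which
also reduces to an ordinary differential equation. Our convergence argument
follows the classical one for Yosida approximations \cite{Br}; see
Remark~\ref{rem:yosida}. The contribution of this note is to combine these
ideas so that the two estimates suffice for the whole theorem.

Section~\ref{sec:main} contains the hypotheses and the statement. The
estimates are proved in Section~\ref{sec:proofs}, and the solution is
constructed in Section~\ref{sec:appro}.

\section{Main result}\label{sec:main}

We write $H:=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and we denote the norm of $L^q(\Omega)$ by $\|\cdot\|_q$. The
spaces
\[
 V:=H^1(\Omega),\qquad V_0:=H^1_0(\Omega),\qquad
 W:=\{w\in H^2(\Omega):\ \dn w=0\text{ on }\Gamma\}
\]
carry the norms given by
\[
 \|w\|_V^2:=\|w\|^2+\|\nabla w\|^2,\qquad \|w\|_{V_0}:=\|\nabla w\|,\qquad
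 \|w\|_W^2:=\|w\|^2+\|\Delta w\|^2.
\]
The last of these is equivalent to the $H^2$-norm on $W$. We fix once and for
all a constant $c_\Omega$ with
$\|w\|_{C^0(\overline\Omega)}\le c_\Omega\|w\|_W$ for all $w\in W$.

\begin{assumption}\label{assum}
 (A1)~~$\psi\in C^2(\RR)$.

 \smallskip\noindent
 (A2)~~$g\in L^p(\Omega)$, where $p\ge3$.

 \smallskip\noindent
 (A3)~~$z_0\in W$, $z_0\le1$, and $c_\Omega\|1-z_0\|_W\le1/2$.
\end{assumption}

\begin{theorem}\label{thm:main}
 Under Assumption~\ref{assum}, fix $\delta\in(0,1/12]$. There is a time
 $T_0\in(0,T]$, which for given $\Omega$ and $T$ depends only on $\psi$, $g$
 and $\delta$, and there is a triple $(u,z,\xi)$ with
 \begin{align}
  \label{reg:u} & u\in C^0([0,T_0];W^{2,\rho}(\Omega)\cap V_0)
       \quad\text{for all }\rho\in[1,p]\cap[1,6),\\
  \label{reg:z} & z\in H^1(0,T_0;V)\cap C_w([0,T_0];W),\qquad
       \xi\in L^2(0,T_0;H),\\
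  \label{sep} & c_\Omega\|1-z(t)\|_W\le1-3\delta
       \quad\text{for all }t\in[0,T_0],
 \end{align}
 which satisfies \eqref{bc}--\eqref{ic} up to time $T_0$ and, almost
 everywhere in $Q:=(0,T_0)\times\Omega$,
 \begin{equation}\label{system}
  -\dive(z\nabla u)=g,\qquad
  \xi+z_t-\Delta z+\psi'(z)=-\tfrac12|\nabla u|^2,\qquad
  \xi\in\alpha(z_t).
 \end{equation}
 This triple is unique. Any two such triples, with possibly different initial
 data, satisfy
 \begin{equation}\label{cont}
  \|(z_1-z_2)(t)\|_V+\|(u_1-u_2)(t)\|_{V_0}\le C\|(z_1-z_2)(0)\|_V
 \end{equation}
 for all $t\in[0,T_0]$, where $C$ depends only on $\Omega$, $\psi$, $g$ and
 $\delta$.
\end{theorem}

Here $C_w$ indicates weak continuity. This is \cite[Theorem~2.2]{AS}, except
that uniqueness and \eqref{cont} are stated there for $p>3$ only. The value of
$T_0$ is given in \eqref{T0}.

Set $X_\rho:=W^{2,\rho}(\Omega)\cap W^{1,\rho}_0(\Omega)$. Apart from the
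Sobolev and Rellich embeddings and the lemmas of Ehrling and Gronwall, we use
the following textbook facts.
\begin{itemize}
 \item[(F1)] The operators $-\Delta:X_\rho\to L^\rho(\Omega)$, for
  $1<\rho<\infty$, and $I-\lambda\Delta:W\to H$, for $\lambda>0$, are
  isomorphisms (\cite[Theorem~9.15]{GT}, \cite[Theorem~9.26]{BrFA}).
 \item[(F2)] If all operators on a line segment of bounded linear operators
  between two Banach spaces are bounded below by the same positive constant,
  and one endpoint is onto, then so is the other (method of continuity,
  \cite[Theorem~5.2]{GT}).
 \item[(F3)] Let $G$ be a Lipschitz vector field on a closed ball of a Banach
  space, and let $z_0$ be an interior point. Then $z_t=G(z)$, $z(0)=z_0$, has
  a $C^1$ solution in the ball, defined either for all $t\ge0$ or up to and
  including a time at which it reaches the boundary (Picard--Lindel\"of).
\end{itemize}

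\section{Proofs}\label{sec:proofs}

We work throughout in the ball prescribed by \eqref{sep}, namely
\[
 K:=\{z\in W:\ \|1-z\|_W\le R\},\qquad R:=(1-3\delta)/c_\Omega .
\]
The letter $c$ denotes constants depending only on $\Omega$, $\psi$, $g$,
$\delta$ and the exponents in use. Every $z\in K$ satisfies
\begin{equation}\label{K}
 3\delta\le z\le2,\qquad \|\nabla z\|_6\le c .
\end{equation}
Moreover, since $K$ is weakly compact in $W$,
\begin{equation}\label{weak}
 z_n\in K,\ \ z_n\to z\text{ in }V\quad\Longrightarrow\quad
 z\in K,\ \ z_n\rightharpoonup z\text{ in }W.
\end{equation}

\paragraph{(1) The elliptic equation.}
For $z\in K$, let
$A_zw:=-\dive(z\nabla w)=-z\Delta w-\nabla z\cdot\nabla w$. We claim that, for
$3/2\le\rho<6$, the operator $A_z:X_\rho\to L^\rho(\Omega)$ is an isomorphism
and
\begin{equation}\label{ell}
 \|w\|_{X_\rho}\le c\|A_zw\|_\rho\qquad\text{for all }w\in X_\rho .
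\end{equation}
Define $r\in[2,\infty)$ by $1/r=1/\rho-1/6$. Then \eqref{K} gives
$\|\nabla z\cdot\nabla w\|_\rho\le c\|\nabla w\|_r$. Since $1/r>1/\rho-1/3$,
the space $X_\rho$ embeds compactly in $W^{1,r}_0(\Omega)\subset V_0$. Hence
$A_z$ is bounded, and (F1), \eqref{K} and Ehrling's lemma yield
\[
 \|w\|_{X_\rho}\le c\|\Delta w\|_\rho
 \le c\|A_zw\|_\rho+c\|\nabla w\|_r
 \le c\|A_zw\|_\rho+\tfrac12\|w\|_{X_\rho}+c\|\nabla w\| .
\]
The last term is controlled by
\[
 3\delta\|\nabla w\|^2\le\int_\Omega z|\nabla w|^2=\int_\Omega w\,A_zw
 \le\|w\|_3\|A_zw\|_{3/2}\le c\|\nabla w\|\,\|A_zw\|_\rho ,
\]
and \eqref{ell} follows. As $K$ is convex and contains the constant $1$,
estimate \eqref{ell} holds along the segment from $A_1=-\Delta$ to $A_z$. So
$A_z$ is onto by (F1) and (F2).

\paragraph{(2) Elimination of the displacement.}
For $z\in K$ we may now define
\[
 S(z):=A_z^{-1}g,\qquad F(z):=\psi'(z)+\tfrac12|\nabla S(z)|^2 .
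\]
By Step~(1), $S(K)$ is bounded in $X_\rho$ whenever $3/2\le\rho<6$ and
$\rho\le p$. With $u=S(z)$ we have
$\nabla F(z)=\psi''(z)\nabla z+D^2u\,\nabla u$. Thus there is a constant $M$
such that
\begin{equation}\label{F:bd}
 \|F(z)\|_V\le c+\|\nabla u\|_4^2+\|D^2u\|_3\|\nabla u\|_6\le M
 \qquad\text{for all }z\in K .
\end{equation}
Next, let $z_1,z_2\in K$, and put $u_i:=S(z_i)$, $Z:=z_1-z_2$, $U:=u_1-u_2$.
Then
\begin{equation}\label{diff}
 A_{z_1}U=Z\Delta u_2+\nabla Z\cdot\nabla u_2 .
\end{equation}
We apply \eqref{ell} with $\rho=3/2$. Since $X_{3/2}\subset W^{1,3}(\Omega)$,
this gives
\begin{equation}\label{S:lip}
 \|\nabla U\|_3\le c\big(\|Z\|_6\|\Delta u_2\|
   +\|\nabla Z\|\,\|\nabla u_2\|_6\big)\le c\|Z\|_V ,
\end{equation}
and therefore
\begin{equation}\label{F:lip}
 \|F(z_1)-F(z_2)\|\le c\|Z\|+\|\nabla(u_1+u_2)\|_6\|\nabla U\|_3
 \le c\|Z\|_V .
\end{equation}
For a general $\rho$ as above, choose $s$ with $\max\{3,\rho\}<s<6$ and let
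$1/q=1/\rho-1/s$. Then $X_\rho\subset W^{1,q}(\Omega)$ and
$W^{1,s}(\Omega)\subset L^\infty(\Omega)$, so \eqref{ell} and \eqref{diff}
give
\begin{equation}\label{S:cont}
 \|U\|_{X_\rho}\le c\big(\|Z\|_\infty\|\Delta u_2\|_\rho
   +\|\nabla Z\|_s\|\nabla u_2\|_q\big)
 \le c\|Z\|_{W^{1,s}(\Omega)}\le c\|Z\|_V^\theta .
\end{equation}
In the last inequality we interpolated between $L^2$ and $L^6$, using
\eqref{K}; the exponent is $\theta=3/s-1/2>0$.

\paragraph{(3) The reduced problem.}
For $\lambda\ge0$, consider the relations
\begin{equation}\label{P}
 \xi+v=\Delta z-F(z),\qquad \xi\in\alpha(v),\qquad
 v=z_t-\lambda\Delta z_t .
\end{equation}
By a {\sl $\lambda$-solution}\/ on $[0,\tau]$ we mean a function
$z\in C^0([0,\tau];V)$ with values in $K$ which satisfies \eqref{P} almost
everywhere, and which belongs to $C^1([0,\tau];W)$ if $\lambda>0$, or to
$H^1(0,\tau;V)$ if $\lambda=0$. We write $e:=v-z_t$, so that $e=0$ when
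$\lambda=0$.

The triples in Theorem~\ref{thm:main} correspond exactly to the $0$-solutions
on $[0,T_0]$ with $z(0)=z_0$. Indeed, given such a $0$-solution, put $u:=S(z)$.
Then \eqref{sep}, \eqref{system} and \eqref{bc} hold by definition,
\eqref{reg:u} follows from \eqref{S:cont}, and \eqref{reg:z} follows from
\eqref{weak}, \eqref{F:bd} and \eqref{P}. Conversely, a triple as in the
theorem has $u(t)=S(z(t))$ for almost every $t$ by Step~(1), hence for every
$t$ by continuity. So its component $z$ is a $0$-solution.

\paragraph{(4) First estimate.}
Let $\lambda>0$, and let $z$ be a $\lambda$-solution on $[0,\tau]$ with
$z(0)=z_0$. By \eqref{alpha}, $v=\min\{\Delta z-F(z),0\}$. Multiplying
$z_t-\lambda\Delta z_t=v$ first by $\max\{z_t,0\}$ and then by $z_t$, and
integrating by parts, we find
\begin{equation}\label{zt}
 z_t\le0,\qquad \|z_t\|\le\|v\|\le R+M .
\end{equation}
Since $\xi\ge0$ and $\xi v=0$, it follows that
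\[
 \lambda(\xi,-\Delta z_t)=(\xi,v-z_t)=-(\xi,z_t)\ge0 .
\]
We now test the first equation in \eqref{P} with $-\Delta z_t$, which is
allowed because $z_t$ takes values in $W$. Dropping the term containing $\xi$,
we get
\[
 \frac12\ddt\|\Delta z\|^2+\|\nabla z_t\|^2+\lambda\|\Delta z_t\|^2
 \le-(\nabla F(z),\nabla z_t)\le\frac{M^2}2+\frac12\|\nabla z_t\|^2 .
\]
Also, $\ddt\|1-z\|^2\le2R(R+M)$ by \eqref{zt}. Consequently,
\[
 \ddt\|1-z\|_W^2+\|\nabla z_t\|^2+2\lambda\|\Delta z_t\|^2
 \le N:=M^2+2R(R+M).
\]
We therefore choose
\begin{equation}\label{T0}
 T_0:=\min\Big\{T,\ \frac1{4c_\Omega^2N}\Big\}.
\end{equation}
If $\tau\le T_0$, then (A3) and $1-3\delta\ge3/4$ give
\begin{equation}\label{est1}
 \|1-z(\tau)\|_W^2
 +\int_0^\tau\big(\|\nabla z_t\|^2+2\lambda\|\Delta z_t\|^2\big)
 \le\frac1{2c_\Omega^2}<R^2 .
\end{equation}

\paragraph{(5) Second estimate.}
For $i=1,2$, let $z_i$ be a $\lambda_i$-solution on $[0,T_0]$, with
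$\lambda_i\ge0$. Put $Z:=z_1-z_2$ and $Y:=v_1-v_2=Z_t+e_1-e_2$. From
\eqref{P},
\[
 (\xi_1-\xi_2)+Y+(Z-\Delta Z)=Z-F(z_1)+F(z_2).
\]
We test this identity with $Y$. By \eqref{alpha},
$(\xi_1-\xi_2)Y=-\xi_1v_2-\xi_2v_1\ge0$. Since $Z\in H^1(0,T_0;V)$ and $Z$ is
bounded in $W$, we have $(Z-\Delta Z,Z_t)=\frac12\ddt\|Z\|_V^2$ and
$\|Z-\Delta Z\|\le c$. Using \eqref{F:lip}, we obtain
\[
 \|Y\|^2+\frac12\ddt\|Z\|_V^2\le c\|Z\|_V\|Y\|+c\|e_1-e_2\| .
\]
Young's inequality and Gronwall's lemma, with $T_0\le c$, now yield
\begin{equation}\label{est2}
 \max_{[0,T_0]}\|Z\|_V^2+\|v_1-v_2\|_{L^2(Q)}^2
 \le c\big(\|Z(0)\|_V^2+\|e_1-e_2\|_{L^2(Q)}\big).
\end{equation}
For $\lambda_1=\lambda_2=0$ we have $e_1=e_2=0$, so \eqref{est2} and
\eqref{S:lip} prove \eqref{cont}. In particular $u$ and $z$ are unique, and
then so is $\xi$ by \eqref{system}. It remains to construct a $0$-solution on
$[0,T_0]$ starting from $z_0$.

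\section{Approximation}\label{sec:appro}

Let $\lambda>0$. By \eqref{alpha} and (F1), problem \eqref{P} is equivalent to
\[
 z_t=(I-\lambda\Delta)^{-1}\min\{\Delta z-F(z),0\}.
\]
By \eqref{F:lip} and (F1), the right-hand side is a Lipschitz map from
$K\subset W$ into $W$. The datum $z_0$ is interior to $K$, so (F3) provides a
solution $z_\lambda$ with $z_\lambda(0)=z_0$. Estimate \eqref{est1} prevents it
from reaching the boundary of $K$ at any time $\tau\le T_0$. Hence $z_\lambda$
is a $\lambda$-solution on $[0,T_0]$. Let $v_\lambda$, $\xi_\lambda$ and
$e_\lambda=-\lambda\Delta\partial_tz_\lambda$ be the associated functions.
From \eqref{zt} and \eqref{est1},
\begin{equation}\label{bounds}
 \|z_\lambda\|_{H^1(0,T_0;V)}\le c,\qquad
 \|e_\lambda\|_{L^2(Q)}\le c\sqrt\lambda .
\end{equation}

We now let $\lambda\searrow0$. For the pair $z_\lambda$, $z_\mu$, the
right-hand side of \eqref{est2} is at most $c(\sqrt\lambda+\sqrt\mu)$. So
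$(z_\lambda)$ and $(v_\lambda)$ are Cauchy families, and
\[
 z_\lambda\to z\ \text{ in }C^0([0,T_0];V),\qquad
 v_\lambda\to v\ \text{ in }L^2(Q).
\]
Clearly $z(0)=z_0$, and $z$ takes values in $K$ by \eqref{weak}. By
\eqref{bounds}, $z\in H^1(0,T_0;V)$ and $v=z_t$. The functions
$\Delta z_\lambda$ are bounded in $L^2(Q)$, so they converge weakly there to
$\Delta z$, while $F(z_\lambda)\to F(z)$ in $L^2(Q)$ by \eqref{F:lip}. Thus
\[
 \xi_\lambda=\Delta z_\lambda-F(z_\lambda)-v_\lambda
 \ \rightharpoonup\ \xi:=\Delta z-F(z)-v\qquad\text{in }L^2(Q).
\]
The inequalities $v_\lambda\le0\le\xi_\lambda$ pass to the limit. Since
$v_\lambda$ converges strongly, we also have
\[
 \int_Q\xi v=\lim_{\lambda\searrow0}\int_Q\xi_\lambda v_\lambda=0 .
\]
As $\xi v\le0$, this forces $\xi v=0$ almost everywhere, whence
$\xi\in\alpha(v)$ by \eqref{alpha}. So $z$ is a $0$-solution, and
Theorem~\ref{thm:main} follows by Step~(3).\qed

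\begin{remark}\label{rem:yosida}
 In the variable $y:=z-\lambda\Delta z$, problem \eqref{P} reads
 \[
  \alpha(y_t)+y_t+B_\lambda y\ni-F(z),\qquad
  B_\lambda:=-\Delta(I-\lambda\Delta)^{-1}.
 \]
 Thus we have taken the Yosida approximation of the Neumann Laplacian and left
 $\alpha$ unchanged. Proving convergence by a Cauchy estimate is the method of
 \cite[Theorem~3.1]{Br}. The functions $y$ and $z$ play roles similar to those
 of the local and nonlocal damage variables in \cite{MS}, with $1/\lambda$ as
 the penalty parameter.
\end{remark}

\begin{remark}
 The condition $p\ge3$ was used only in \eqref{F:bd}; elsewhere $p\ge2$ is
 enough. In \eqref{F:bd} one may replace $\|D^2u\|_3\|\nabla u\|_6$ by
 $\|D^2u\|_{12/5}\|\nabla u\|_{12}$. Since
 $X_{12/5}\subset W^{1,12}(\Omega)$, the whole of Theorem~\ref{thm:main} holds
 for $p\ge12/5$, with the same proof.
\end{remark}

\end{document}
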